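\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\tail}{\overline{\mu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the largest common subtree of heavy-tailed Bienaym\'e trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two independent critical Bienaym\'e trees with $n$ vertices whose offspring distribution is attracted to a stable law of index $\alpha\in(1,2)$. We prove that, with high probability, their largest common subtree has
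\[
b_n\exp\left((1+o(1))\frac{(\log\log n)^2}{2\log\alpha}\right)
\]
vertices, where $b_n=n^{1/\alpha+o(1)}$ is the order of the maximum degree. The lower bound comes from repeatedly switching the subtrees below vertices of large degree. The upper bound shows that no other matching improves the constant in the exponential. For trees with different indices $\alpha$ and $\alpha'$, we show that the size is $n^{1/\max\{\alpha,\alpha'\}+o(1)}$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A Bienaym\'e tree, or Galton--Watson tree, with offspring distribution $\mu$ is the family tree $T$ of a population that starts from one individual, and in which individuals have independent numbers of children with law $\mu$. The tree is critical if $\mu$ has mean $1$. We write $T_n$ for $T$ conditioned to have $n$ vertices.

Let $T_n$ and $T_n'$ be independent, with critical offspring distributions $\mu$ and $\mu'$. This paper is about
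\[
X_n:=\LCS(T_n,T_n'),
\]
the largest number of vertices in a tree that is isomorphic to a connected subgraph of $T_n$ and to a connected subgraph of $T_n'$. Roots, labels and the order of children play no role in this definition.

Angel, Atamanchuk, Brandenberger, Donderwinkel, and Khanfir~\cite{AABDK} proved that $X_n$ has order $\sqrt n$ when one offspring distribution has finite variance and the other has a finite moment of some order larger than $2$. In that regime, $X_n$ is comparable to the heights of the trees. Their theorem leaves open the other classical regime, in which the variance is infinite and the rescaled trees converge to stable trees~\cite{Duq}. To our knowledge, even the polynomial order of $X_n$ was unknown there. We determine it, together with the leading correction.

Our starting point is an idea of B\"aumler, Kerriou, Lodewijks, Martin, Powierski, R\'acz, and Sridhar~\cite{BKL}, who studied uniform attachment trees. They match vertices with equal Ulam--Harris labels, and then enlarge the resulting common subtree by \emph{switching} sibling subtrees, so that promising subtrees receive the same label in both trees. Their switches involve two siblings at a time. In a heavy-tailed tree a vertex can have polynomially many children, and we switch all of them at once. In this setting switching turns out to be optimal, up to the precision of our theorem.

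\subsection{Main results}\label{sec:results}

Write $\tail(x):=\mu((x,\infty))$. We say that $\mu$ has \emph{index} $\alpha\in(1,2)$ if it has mean $1$ and $\tail$ is regularly varying with exponent $-\alpha$. These are exactly the critical offspring distributions in the domain of attraction of an $\alpha$-stable law. Put
\[
b_n:=\inf\{x\ge1:\tail(x)\le1/n\},
\]
so that $n\tail(b_n)\to1$ and $b_n=n^{1/\alpha+o(1)}$. Primed symbols refer to $\mu'$, and $f\asymp g$ means that $f/g$ is bounded above and below by positive constants. Limits in $n$ are taken along the integers for which both conditioned trees are defined, and ``with high probability'' means with probability tending to $1$.

\begin{theorem}\label{thm:main}
Suppose that $\mu$ and $\mu'$ have index $\alpha\in(1,2)$ and that $\tail\asymp\tail'$ (for instance, $\mu=\mu'$). Then
\[
\frac{\log(X_n/b_n)}{(\log\log n)^2}\longrightarrow\frac1{2\log\alpha}
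\]
in probability. The same limit holds with $\E[X_n]$ in place of $X_n$.
\end{theorem}

Thus $X_n$ exceeds the maximum degree by a factor that is larger than every power of $\log n$ and smaller than every power of $n$. When the tails are not comparable, we identify the polynomial order.

\begin{theorem}\label{thm:mixed}
If $\mu$ and $\mu'$ have indices $\alpha,\alpha'\in(1,2)$, then $X_n=n^{1/\max\{\alpha,\alpha'\}+o(1)}$ with high probability.
\end{theorem}

Here is an informal explanation of the formula, for $\tail(x)\asymp x^{-\alpha}$. Match two vertices that have $D$ children each. About $D/d$ of the subtrees below each of them have maximum degree of order $d$. In such a subtree, the vertex of maximum degree lies at a depth of order $d^{\alpha-1}$. Two such vertices can be matched only if their depths are \emph{equal}, so we sort the subtrees by this depth. Each depth occurs about $Dd^{-\alpha}$ times, and hence most subtrees find a partner precisely when $d\ll D^{1/\alpha}$. If $Dg(\log D)$ denotes the size of the resulting common subtree, then summing over dyadic values of $d$ suggests that
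\begin{equation}\label{eq:heuristic}
g(x)\approx\int_0^{x/\alpha}g(y)\,\mathrm dy.
\end{equation}
Solutions of such equations satisfy $\log g(x)\sim(\log x)^2/(2\log\alpha)$. Section~\ref{sec:LB} turns this into a proof of the lower bound.

The upper bound has to deal with all common subtrees. The main point is that a common subtree can branch only a bounded number of times at its top scale, since every such branching requires a coincidence of depths. This gives Theorem~\ref{thm:mixed}. A second pass through the argument then shows that passing from degree $D$ to degree roughly $D^{1/\alpha}$ gains at most one logarithm, as in~\eqref{eq:heuristic}.

\subsection{Open problems and future directions}\label{sec:open}

\begin{itemize}
\item \textbf{Finer asymptotics.} Our error term hides powers of $\log n$. What is the order of $X_n$ up to constants, and does $X_n/\E[X_n]$ converge in distribution?
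\item \textbf{Different indices.} What is the subpolynomial factor in Theorem~\ref{thm:mixed} when $\alpha\ne\alpha'$?
\item \textbf{Boundary cases.} Our proofs use both $\alpha>1$ and $\alpha<2$. What happens for infinite-variance distributions attracted to the Gaussian law, or for $\alpha=1$?
\end{itemize}

\subsection{Related work}\label{sec:related}

The two closest papers are~\cite{AABDK} and~\cite{BKL}. Besides the theorem quoted above, the first shows that finite variance of both distributions is not enough to keep $X_n$ of order $\sqrt n$. The second proves a lower bound of $n^{0.83}$ for uniform attachment trees. We take from it the principle of relabeling siblings before comparing the trees. The switching rule used here, its analysis, and the upper bound are different, and we use no theorem from either paper.

Common substructures of independent random objects were put in a general framework by Aldous~\cite{AldousOP}. The most studied example among trees is the maximum agreement subtree of leaf-labeled trees~\cite{Aldous,Khezeli,BS,Pittel}. There the labels must be preserved but vertices of degree two are suppressed, so the constraint on depths that drives our results is absent.

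Several ingredients are classical. The tail of the maximum degree in an unconditioned heavy-tailed tree was studied by Bertoin~\cite{Bertoin}; we need only the elementary bound in Lemma~\ref{lem:scale}. Our first moment computations use the size-biased spine, as in~\cite{LPP}. The growth rate attached to~\eqref{eq:heuristic} is familiar from the work of Mahler~\cite{Mahler} and de Bruijn~\cite{deBruijn} on partitions into powers of an integer.

\subsection{Outline}

Section~\ref{sec:simple} gives the lower bound that comes from stars, and Section~\ref{sec:prelim} contains notation and basic estimates. The lower bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:LB}. We prove Theorem~\ref{thm:mixed} in Section~\ref{sec:UB}, and the upper bound in Theorem~\ref{thm:main} in Section~\ref{sec:sharp}.

\section{A simple polynomial lower bound}\label{sec:simple}

Throughout, $T$ and $T'$ are independent \emph{unconditioned} trees, $\deg(v)$ is the number of children of $v$, and $\Delta(t)$ is the largest value of $\deg$ in a tree $t$. Positive constants $c,C$ may change from line to line. They depend only on $\mu$ and $\mu'$ unless other parameters have been fixed. Statements about $T$ alone also apply to $T'$, with primed quantities.

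We recall two standard facts. First, Potter's bounds~\cite[Theorem~1.5.6]{BGT} give
\begin{equation}\label{eq:potter}
c\,\frac yx\le\frac{\tail(x)}{\tail(y)}\le C\Big(\frac yx\Big)^2\qquad(1\le x\le y).
\end{equation}
Second, the degrees of $T$ in depth-first order can be realized as an initial segment of an i.i.d.\ sequence $\xi_1,\xi_2,\ldots$ with law $\mu$, and $\p(|T|=n)=n^{-1}\p(\xi_1+\dots+\xi_n=n-1)$ by~\cite{Dwass}. Gnedenko's local limit theorem~\cite[Theorem~4.2.1]{IL} then gives $\p(|T|=n)\asymp1/(nb_n)$ for large $n$ such that $n-1$ is divisible by the greatest common divisor of the support of $\mu$. In particular, for all large $n$ under consideration,
\begin{equation}\label{eq:size}
\p(|T|=|T'|=n)\ge n^{-4}\qquad\text{and}\qquad\p(|T|>n)\ge c/b_n.
\end{equation}

\begin{claim}\label{claim:star}
Except with probability $O(e^{-c\log^2n})$, we have $b_n/\log^2n<\Delta(T_n)\le b_n\log^2n$. Consequently, $X_n\ge\min\{b_n,b_n'\}/\log^2n$ with high probability.
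\end{claim}

\begin{proof}
We have $\p(|T|=n,\ \Delta(T)\le x)\le(1-\tail(x))^n$. For $x=b_n/\log^2n$, this is at most $e^{-c\log^2n}$ by~\eqref{eq:potter}. If $|T|=n$ and the $j$-th vertex has more than $x$ children, then the first $\lfloor x\rfloor$ trees encoded by $\xi_{j+1},\xi_{j+2},\ldots$ all have at most $n$ vertices. These trees are independent copies of $T$, so
\[
\p(|T|=n,\ \Delta(T)>x)\le n(1-c/b_n)^{\lfloor x\rfloor}.
\]
Take $x=b_n\log^2n$, and divide both estimates by $\p(|T|=n)\ge n^{-4}$. The last assertion follows by matching two stars.
\end{proof}

\begin{remark}[Labels without switching]
The Ulam--Harris label $(i_1,\ldots,i_\ell)$ denotes the $i_\ell$-th child of the vertex $(i_1,\ldots,i_{\ell-1})$. It is present in $T$ with probability $\prod_j\tail(i_j-1)$. The expected number of labels present in both $T$ and $T'$ is therefore $\sum_{\ell\ge0}s^\ell$, where
\[
s=\sum_{i\ge0}\tail(i)\tail'(i)\le\tail(0)<1.
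\]
So extending a star by matching equal labels in independent subtrees gains only a constant factor on average. The correction in Theorem~\ref{thm:main} is due entirely to switching.
\end{remark}

\section{Technical preliminaries}\label{sec:prelim}

\subsection{Tails, spines, and scales}

Define
\[
H(x):=\frac1{x\tail(x)}=x^{\alpha-1+o(1)}.
\]
Karamata's theorem~\cite[Theorem~1.5.11]{BGT} and~\eqref{eq:potter} give, for $x\ge1$,
\begin{equation}\label{eq:karamata}
\sum_{k>x}k\mu(k)\asymp\frac1{H(x)},\qquad\sum_{k\le x}k^2\mu(k)\le\frac{Cx}{H(x)},\qquad c\le H(x)\le Cx.
\end{equation}
Regular variation also gives $\mu((x,2x])\ge c\tail(x)$ for large $x$.

For a vertex $v$, let $T_v$ be the subtree formed by $v$ and its descendants. (The letters $v,y$ always denote vertices, so this does not clash with $T_n$.) A \emph{downward path} $v_0,\ldots,v_\ell$ is one in which each $v_{i+1}$ is a child of $v_i$. For $i<\ell$, the other children of $v_i$ are its \emph{side children}. A vertex \emph{hangs off} a path if it is not on the path but its parent is.

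We use the following spine formula, which follows from the branching property by induction on~$\ell$. Let $f$ and $g$ be nonnegative functions, and let $T^1,T^2,\ldots$ be independent copies of $T$. Summing over downward paths that start at the root,
\begin{multline}\label{eq:spine}
\E\sum_{v_0,\ldots,v_\ell}g(T_{v_\ell})\prod_{i<\ell}f\big(\deg(v_i);\text{ subtrees of the side children of }v_i\big)\\
=\Big(\sum_kk\mu(k)\,\E f(k;T^1,\ldots,T^{k-1})\Big)^\ell\,\E g(T).
\end{multline}

The \emph{scale} of a tree $t$ is $\sigma(t):=\max\{1,\Delta(t)\}$, and the scale of a vertex $v$ is $\sigma(v):=\sigma(T_v)$. Scales are nonincreasing along downward paths.

\begin{lemma}\label{lem:scale}
For $z\ge1$ we have $\p(\sigma(T)>z)\le1/z$.
\end{lemma}

\begin{proof}
Count the vertices of degree larger than $z$ whose strict ancestors all have degree at most $z$. By~\eqref{eq:spine}, their expected number is
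\[
\sum_{\ell\ge0}\Big(\sum_{k\le z}k\mu(k)\Big)^\ell\tail(z)=\frac{\tail(z)}{\sum_{k>z}k\mu(k)}\le\frac1z.\qedhere
\]
\end{proof}

\subsection{A union bound over subtrees}

Two vertices are \emph{incomparable} if neither is an ancestor of the other.

\begin{lemma}\label{lem:fringe}
Let $\cA$ be a set of pairs of finite ordered rooted trees, and let $p:=\p((T,T')\in\cA)$. Consider the event that $|T|,|T'|\le N$ and that there are pairwise incomparable $v_1,\ldots,v_m\in T$ and pairwise incomparable $v_1',\ldots,v_m'\in T'$ with $(T_{v_i},T'_{v_i'})\in\cA$ for all $i$. Its probability is at most $(N^2p)^m$.

Similarly, for a set $\cA$ of trees, $\p(|T|\le N,\ T_v\in\cA\text{ for some }v)\le N\p(T\in\cA)$.
\end{lemma}

\begin{proof}
Fix the depth-first positions of $v_1,\ldots,v_m$, in at most $N^m$ ways, and fix trees $t_1,\ldots,t_m$. The event that the $v_i$ are incomparable and $T_{v_i}=t_i$ for all $i$ prescribes the sequence $(\xi_j)$ on $m$ disjoint intervals. Its probability is therefore at most $\prod_i\p(T=t_i)$. Do the same in $T'$, and sum over the positions and over $(t_i,t_i')\in\cA$. The second statement is proved in the same way.
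\end{proof}

\subsection{Root-to-root common subtrees}

A \emph{common subtree at} $(v,v')\in T\times T'$ is a rooted tree $S$ with injective maps $\varphi:S\to T$ and $\varphi':S\to T'$ that send the root to $v$ and $v'$, respectively, and send children to children. Let $Y(v,v')$ be the maximum size of such an $S$. This depends only on $T_v$ and $T'_{v'}$. For rooted trees $t,t'$, we write $Y(t,t')$ for the value at their roots.

For $u\in S$, let $S_u$ be the subtree of $S$ formed by $u$ and its descendants. We abbreviate
\[
\sigma(u):=\sigma(\varphi(u)),\quad\sigma'(u):=\sigma(\varphi'(u)),\quad\deg(u):=\deg(\varphi(u)),\quad\deg'(u):=\deg(\varphi'(u)).
\]
Thus scales and degrees are always measured in $T$ and $T'$, never in $S$. We write $\sigma^*$ for the larger of the two scales of a pair of vertices, of a pair of trees, or of a vertex of $S$.

\section{Lower bound via switching subtrees}\label{sec:LB}

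In this section $\mu$ and $\mu'$ satisfy the assumptions of Theorem~\ref{thm:main}. Take $D$ independent copies $T^1,\ldots,T^D$ of $T$ and, independently, $D$ independent copies $T'^1,\ldots,T'^D$ of $T'$. Define
\[
F_D:=\max_\pi\sum_{i=1}^DY(T^i,T'^{\pi(i)}),
\]
where $\pi$ ranges over the permutations of $\{1,\ldots,D\}$. If the two forests hang below two matched vertices, then $\pi$ is a switching of sibling subtrees. Note that $F_D\ge D$.

\begin{proposition}\label{prop:LB}
Let $0<\kappa<1/(2\log\alpha)$ and $G(x):=\exp(\kappa(\log\log x)^2)$. There are $a,\omega>0$ such that $\p(F_D<aDG(D))\le\exp(-D^\omega)$ for all large $D$.
\end{proposition}

\begin{proof}
Choose $0<\beta<\beta_1<1/\alpha$ with $2\kappa\log(1/\beta)<1$, and put $\omega:=(1-\alpha\beta_1)/2$. We find $D_1\ge16$ such that the following holds for all $D>D_1$ and $a>0$: if
\begin{equation}\label{eq:IH}
\p(F_d<adG(d))\le1/32\qquad\text{for all }16\le d<D,
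\end{equation}
then $\p(F_D<aDG(D))\le\exp(-D^\omega)\le1/32$. Since $F_d\ge d$, the choice $a=1/G(D_1)$ starts the induction, and the proposition follows. None of the constants below depends on $a$.

\textbf{Types.} Let $\cD$ be the set of powers of $2$ in $[D^\beta,D^{\beta_1}]$. For $d\in\cD$ and an integer $0\le\ell<H(d)$, say that a tree has \emph{type} $(d,\ell)$ if exactly one of its vertices has degree larger than $d$, and this vertex lies at depth $\ell$ and has degree at most $2d$. We call this vertex the \emph{hub}. A tree has at most one type, because its maximum degree determines $d$.

Let $q:=\p(\sigma(T)\le d)$, so that $q\ge1-1/d$ by Lemma~\ref{lem:scale}. By~\eqref{eq:spine},
\[
\p(T\text{ has type }(d,\ell))=\Big(\sum_{k\le d}k\mu(k)q^{k-1}\Big)^\ell\sum_{d<k\le2d}\mu(k)q^k.
\]
Since $q^{k-1}\ge1-k/d$, the first sum is at least $1-C/H(d)$ by~\eqref{eq:karamata}. The second is at least $c\tail(d)$, since $q^{2d}\ge1/16$. Hence each type has probability at least $c\tail(d)$. The same is true for $T'$, because $\tail\asymp\tail'$.

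\textbf{The switching rule.} Pair trees of the same type in the two forests, in order of their indices, until one forest has no tree of that type left. The number of trees of a given type in either forest is binomial, with mean at least
\[
cD\tail(d)\ge D^{2\omega-o(1)}.
\]
By the Chernoff bound, we obtain at least $cD\tail(d)$ pairs of that type, except with probability $\exp(-D^{2\omega-o(1)})$.

\textbf{The gain from one pair.} Condition on the types of all the trees, and consider a pair of type $(d,\ell)$. Its two hubs have equal depths, so we may match the paths that lead to them. Below each hub, the first $d$ subtrees are independent Bienaym\'e trees conditioned to have scale at most $d$. The joint law of these $2d$ trees has density at most $(1-1/d)^{-2d}\le16$ with respect to the unconditioned law. Thus~\eqref{eq:IH} shows that the pair has $Y\ge adG(d)$ with probability at least $1/2$. Call such a pair \emph{successful}.

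Different pairs are conditionally independent, and there are at most $D$ types when $D$ is large. A second Chernoff bound and a union bound show that, with probability at least $1-\exp(-D^\omega)$, every type $(d,\ell)$ has at least $cD\tail(d)$ successful pairs. On this event, since $d\tail(d)H(d)=1$,
\[
F_D\ge\sum_{d\in\cD}H(d)\cdot cD\tail(d)\cdot adG(d)\ge c\,aD\,(\log D)\,G(D^\beta).
\]
Finally, $G(D)/G(D^\beta)\le(\log D)^{2\kappa\log(1/\beta)}=o(\log D)$. So $F_D\ge aDG(D)$ on this event when $D$ is large, which closes the induction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $D:=\lfloor\min\{b_n,b_n'\}/\log^2n\rfloor$, and note that $b_n\asymp b_n'$. Let $\cA$ be the set of pairs $(t,t')$ whose roots both have degree at least $D$ and which satisfy $Y(t,t')<aDG(D)$. Proposition~\ref{prop:LB} gives $\p((T,T')\in\cA)\le\exp(-D^\omega)$.

By Lemma~\ref{lem:fringe} and~\eqref{eq:size}, the probability that some pair of vertices of $T_n$ and $T_n'$ has its subtrees in $\cA$ is at most $n^6\exp(-D^\omega)=o(1)$. By Claim~\ref{claim:star}, both trees have a vertex of degree at least $D$ with high probability. Hence $X_n\ge aDG(D)$ with high probability. Since $\log\log D=\log\log n+O(1)$, this says that
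\[
\log(X_n/b_n)\ge(\kappa-o(1))(\log\log n)^2.
\]
Letting $\kappa\uparrow1/(2\log\alpha)$ proves the lower bound in probability, and hence also in expectation.
\end{proof}

\begin{remark}[Three or more trees]
The construction works for any fixed number $k\ge2$ of independent trees with comparable tails. One groups $k$ trees of the same type, one from each forest. The density bound $16$ becomes $4^k$, the constant $1/32$ becomes $4^{-k}/2$, and $n^6$ becomes $n^{3k}$. The upper bound for two trees applies to $k$ trees as well. So Theorem~\ref{thm:main} holds for their largest common subtree, with the same constant $1/(2\log\alpha)$.
\end{remark}

\section{Upper bounds}\label{sec:UB}

In this section the indices $\alpha,\alpha'\in(1,2)$ may differ. Let $N$ be a large real number, and write $L:=\log N$. We say that a property of $(T,T')$ holds \emph{typically} if
\[
\p\big(|T|\le N,\ |T'|\le N,\text{ and the property fails}\big)=O(N^{-6}).
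\]
Any fixed number of typical properties hold typically together. In deterministic arguments we always assume that $|T|,|T'|\le N$ and that $N$ is large enough.

\subsection{The structure of a single tree}

\begin{lemma}\label{lem:regular}
There is a constant $A$ such that the following hold typically, for every vertex $v$ of $T$ and every integer $1\le z\le N$.
\begin{enumerate}
\item[\textup{(R1)}] If $\sigma(v)\le z$, then $T_v$ has at most $AL/\tail(z)$ vertices and height at most $ALH(z)$.
\item[\textup{(R2)}] If $\deg(v)\le z$, then $\sum_y(\sigma(y)\wedge z)\le ALz$, where $y$ ranges over the children of $v$.
\item[\textup{(R3)}] For every downward path $v=v_0,\ldots,v_\ell$,
\[
\sum_{i<\ell:\ \deg(v_i)\le z}\ \ \sum_{y\text{ side child of }v_i}(\sigma(y)\wedge z)\le ALz\Big(L+\frac\ell{H(z)}\Big).
\]
\item[\textup{(R4)}] For every downward path $P$ that starts at $v$,
\[
|P|+\sum_{y\text{ hanging off }P}\sigma(y)\le L^3\sigma(v).
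\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fringe} and a union bound over $z$ and $\ell$, it suffices for (R1)--(R3) to take $v$ to be the root, to fix $z$ and $\ell$, and to bound the probability of failure by $O(N^{-9})$.

For (R1), the depth-first encoding gives $\p(\sigma(T)\le z,\ |T|\ge m)\le(1-\tail(z))^m$. By~\eqref{eq:spine} and~\eqref{eq:karamata},
\[
\p(\sigma(T)\le z,\ T\text{ has height at least }\ell)\le\Big(\sum_{k\le z}k\mu(k)\Big)^\ell\le e^{-c\ell/H(z)}.
\]
Both bounds are small enough when $A$ is large.

Lemma~\ref{lem:scale} gives $\E[\sigma(T)\wedge z]\le2+\log z\le2L$. As $e^x\le1+2x$ on $[0,1]$, it follows that
\begin{equation}\label{eq:mgf}
\E\,e^{\lambda(\sigma(T)\wedge z)}\le e^{4\lambda L}\qquad(0\le\lambda\le1/z).
\end{equation}
With $\lambda=1/z$, Markov's inequality bounds the probability that (R2) fails by $e^{(4-A)L}$.

For (R3), let $W$ denote the double sum and take $\lambda=1/(4Lz)$. By~\eqref{eq:mgf}, the side children of a vertex of degree $k\le z$ contribute a factor of at most $e^{k/z}\le1+2k/z$ to the expectation of $e^{\lambda W}$. So~\eqref{eq:spine} and~\eqref{eq:karamata} give
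\[
\E\sum_{v_0,\ldots,v_\ell}e^{\lambda W}\le\Big(1+\frac2z\sum_{k\le z}k^2\mu(k)\Big)^\ell\le e^{C\ell/H(z)}.
\]
Except with probability $N^{-9}$, every such path therefore has $\lambda W\le9L+C\ell/H(z)$.

Finally, (R4) follows from the other three properties with $z=\sigma(v)$. By (R1), the path has length $\ell\le ALH(z)=O(Lz)$. Its side children contribute $O(L^2z)$ by (R3), and the children of its last vertex contribute $O(Lz)$ by (R2).
\end{proof}

\subsection{Junctions}

\begin{definition}
Fix thresholds $z,z'\ge1$ and a common subtree $S$. A vertex $u\in S$ is \emph{large} if $\sigma(u)>z$ and $\sigma'(u)>z'$. It is a \emph{junction} if at least one of the following holds:
\begin{itemize}
\item $\deg(u)>z$ and $\deg'(u)>z'$;
\item $u$ has at least two large children in $S$.
\end{itemize}
\end{definition}

Junctions are large, and so are ancestors of large vertices. The next lemma is the only place where we use that matched vertices must have equal depths.

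\begin{lemma}\label{lem:junction}
Let $1\le z\le D$ and $1\le z'\le D'$, and let $h,k\ge1$ be integers. Let $p_k$ be the probability that there is a common subtree at the roots of $T$ and $T'$ that has height less than $h$, has $\deg(u)\le D$ and $\deg'(u)\le D'$ at all its vertices, and has at least $k$ junctions. Then
\[
p_k\le\frac{\rho^k}{DD'},\qquad\text{where}\qquad\rho:=\frac{Ch}{H(D)H'(D')}\Big(\frac Dz\Big)^2\Big(\frac{D'}{z'}\Big)^2.
\]
\end{lemma}

\begin{proof}
Let $S$ be such a subtree, and let $u$ be the last common ancestor of its junctions. Then $u$ is a junction: otherwise two of its children would have junctions in their subtrees and would thus be large.

Hence there are $r\ge0$ distinct children of $u$, and positive integers $k_1,\ldots,k_r$ with sum $k-1$, such that the subtree of $S$ at the $i$-th of these children contains at least $k_i$ junctions. If $r\le1$, then in addition either both degrees of $u$ exceed their thresholds, or $u$ has $2-r$ further large children.

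We take a union bound over the images of $u$ and of these children. By criticality, the expected number of pairs in $T\times T'$ with equal depths less than $h$ is $h$. Subtrees of distinct children are independent. Writing $m_r:=\sum_{j\le D}j^r\mu(j)$ and $m_r':=\sum_{j\le D'}j^r\mu'(j)$, and using Lemma~\ref{lem:scale} for the further large children, we obtain
\begin{equation}\label{eq:pk}
p_k\le h\sum_{r\ge0}g_r\sum_{k_1+\dots+k_r=k-1}\ \prod_{i=1}^rp_{k_i}.
\end{equation}
Here $g_r:=m_rm_r'$ for $r\ge2$, while
\[
g_r:=\Big(\sum_{j>z}j^r\mu(j)\Big)\Big(\sum_{j>z'}j^r\mu'(j)\Big)+\frac{m_2m_2'}{(zz')^{2-r}}\qquad\text{for }r\in\{0,1\}.
\]
By~\eqref{eq:karamata}, $m_r\le D^{r-2}m_2\le CD^r\tail(D)$ for $r\ge2$. For $r\le1$, \eqref{eq:potter} and~\eqref{eq:karamata} show that both $\sum_{j>z}j^r\mu(j)$ and $m_2z^{r-2}$ are at most $CD^r\tail(D)(D/z)^2$. So, with a constant $C_1$ that does not depend on $r$,
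\[
g_r\le C_1(DD')^r\,\tail(D)\tail'(D')\,(D/z)^2(D'/z')^2.
\]
Put $a_k:=DD'p_k$, and let $\rho_0$ be the expression for $\rho$ with $C=C_1$. Then~\eqref{eq:pk} gives
\[
a_k\le\rho_0\sum_{r\ge0}\ \sum_{k_1+\dots+k_r=k-1}\ \prod_{i=1}^ra_{k_i}.
\]
By induction, $a_k$ is at most $\rho_0^k$ times the number of ordered rooted trees with $k$ vertices. Hence $a_k\le(4\rho_0)^k$.
\end{proof}

\subsection{Root-to-root matchings}

\begin{proposition}\label{prop:crude}
For every fixed $\eps>0$, typically all pairs $(v,v')\in T\times T'$ satisfy
\[
Y(v,v')\le N^\eps\min\{\sigma(v),\sigma(v')\}.
\]
\end{proposition}

\begin{proof}
Assume that $\eps<1$ and that (R1)--(R4) hold in both trees. Let $i_0:=\lceil6/(\min\{\alpha,\alpha'\}-1)\rceil$, and choose $\theta>0$ such that $1/\theta$ is an integer and $2i_0\theta<\eps$. Put $z_i:=\lfloor N^{i\theta}\rfloor$.

Call a pair of vertices \emph{basic} if one of its scales is at most $z_{i_0}$. By (R1), a basic pair has $Y\le B:=N^{2i_0\theta}$. Every other pair $(v,v')$ has a \emph{class} $(i,i')$, with $i_0\le i,i'<1/\theta$, defined by
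\[
z_i<\sigma(v)\le z_{i+1},\qquad z_{i'}<\sigma(v')\le z_{i'+1}.
\]
For this class, apply Lemma~\ref{lem:junction} with $(z,D,z',D')=(z_i,z_{i+1},z_{i'},z_{i'+1})$ and $h=\lfloor ALH(D)\rfloor+1$. By the choice of $i_0$,
\[
\rho=O\big(LN^{4\theta}/H'(D')\big)\le N^{-\theta}.
\]
Let $k:=8/\theta$. There are boundedly many classes, so Lemma~\ref{lem:fringe} and (R1) give the following typical property: every common subtree at a non-basic pair has fewer than $k$ junctions for the thresholds of its class. The rest of the proof is deterministic.

Fix a common subtree $S$, and define the \emph{rank} $r(u)$ of $u\in S$ as follows. If the pair of images of $u$ is basic, let $r(u):=0$. If it has class $(i,i')$, let $r(u):=k(i+i')+j$, where $j<k$ is the number of junctions of $S_u$ for the thresholds $(z_i,z_{i'})$. We show by induction on the rank that
\begin{equation}\label{eq:rank}
|S_u|\le BL^{3r(u)}\sigma(u).
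\end{equation}
This is clear in rank $0$. Otherwise $u$ is large for the thresholds of its own class. Let $P$ be a maximal downward path of large vertices of $S$ that starts at $u$, and let $w\in S$ hang off $P$. We claim that $r(w)<r(u)$.
\begin{itemize}
\item If $w$ is not large, then it is basic or its class has a smaller sum of coordinates.
\item If $w$ is large, then it has the same class as $u$. By maximality, its parent is not the last vertex of $P$, and so has two large children. This parent is a junction of $S_u$ outside $S_w$, so the count $j$ has decreased.
\end{itemize}
The induction hypothesis and (R4), applied to the image of $P$, now give
\[
|S_u|=|P|+\sum_w|S_w|\le BL^{3(r(u)-1)}\Big(|P|+\sum_w\sigma(w)\Big)\le BL^{3r(u)}\sigma(u).
\]
This proves~\eqref{eq:rank}, and the same argument applies with $\sigma'$ in place of $\sigma$. Ranks are bounded by a constant, and $BL^{O(1)}\le N^\eps$.
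\end{proof}

\subsection{Beyond root-to-root matchings}

\begin{lemma}\label{lem:unrooted}
Suppose that \textup{(R4)} holds in both trees. Let $\lambda,\lambda'\ge0$ satisfy $\lambda+\lambda'\ge1$ and
\[
Y(v,v')\le\lambda\sigma(v)+\lambda'\sigma(v')\qquad\text{for all }(v,v').
\]
Then $\LCS(T,T')\le L^3(\lambda\sigma(T)+\lambda'\sigma(T'))$.
\end{lemma}

\begin{proof}
Let $S$ be an unrooted tree embedded in both $T$ and $T'$. Let $o$ and $o'$ be the vertices of $S$ whose images are closest to the roots of $T$ and $T'$, respectively. Let $P$ be the path in $S$ between them. Its image in $T$ is a downward path from the image of $o$, and its image in $T'$ is a downward path from the image of $o'$.

Root each component of $S\setminus P$ at its vertex adjacent to $P$. Moving away from this root means moving away from both $o$ and $o'$. So the component is a common subtree at a pair of vertices that hang off the two images of $P$. Sum the assumed bound over the components, use $|P|\le(\lambda+\lambda')|P|$, and apply (R4) in each tree.
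\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
The lower bound is in Claim~\ref{claim:star}. For the upper bound, take $N=n$. By~\eqref{eq:size}, a typical property holds for $(T_n,T_n')$ with probability $1-O(n^{-2})$. Apply Proposition~\ref{prop:crude}, and then Lemma~\ref{lem:unrooted} with $(\lambda,\lambda')=(n^\eps,0)$ and with $(\lambda,\lambda')=(0,n^\eps)$. Together with Claim~\ref{claim:star}, this gives
\[
X_n\le n^\eps(\log n)^5\min\{b_n,b_n'\}
\]
with high probability, for every $\eps>0$.
\end{proof}

\section{Going beyond the polynomial order}\label{sec:sharp}

We return to the assumptions of Theorem~\ref{thm:main} and keep the conventions of Section~\ref{sec:UB}. After increasing $A$, we may use the same functions $\tail$ and $H$ in (R1)--(R3) for both trees. For $x\ge1$, define the random variable
\[
R(x):=\max\left\{\frac{Y(v,v')}{\sigma^*(v,v')}:\ (v,v')\in T\times T',\ \sigma^*(v,v')\le x\right\}.
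\]
It is nondecreasing in $x$, and a pair of leaves shows that $R(x)\ge1$. When $|T|,|T'|\le N$, the maximum defining $R(N)$ runs over all pairs.

Section~\ref{sec:level} proves the upper bound counterpart of~\eqref{eq:heuristic}, for scales that are at least a fixed power of $N$. Smaller scales need a separate argument, because large trees contain many pairs of small subtrees and some of these pairs are unusually similar. This is done in Section~\ref{sec:small}.

\subsection{One logarithm per level}\label{sec:level}

Fix $\beta\in(1/\alpha,1)$. Choose $\eta\in(0,1)$ so small that
\[
\nu:=\beta(\alpha-5\eta)-1>0,
\]
and set
\[
\zeta:=\alpha-1-5\eta>0,\qquad\delta:=(2-\alpha)\eta/2.
\]
For an integer $D$, a \emph{$D$-junction} is a junction for the thresholds $z=z'=\lceil D^{1-\eta}\rceil$.

\begin{lemma}\label{lem:nojunction}
Fix $\gamma\in(0,1)$. Typically the following holds for every integer $D\in[N^\gamma,N]$. If $\sigma^*(v,v')\le D$, then every common subtree at $(v,v')$ without $D$-junctions has at most $D^{1-\delta}$ vertices.
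\end{lemma}

\begin{proof}
Assume (R1)--(R3) and the conclusion of Proposition~\ref{prop:crude} with $\eps=\gamma\delta/2$, so that $N^\eps\le D^{\delta/2}$. Let $S$ be such a subtree and let $z=\lceil D^{1-\eta}\rceil$. If the root of $S$ is not large, then $|S|\le N^\eps z\le D^{1-\delta}$.

Otherwise, since there are no junctions, the large vertices form a downward path $u_0,\ldots,u_\ell$. We have $\ell\le ALH(D)$ by (R1). A vertex $w\in S$ that hangs off this path is not large, so Proposition~\ref{prop:crude} gives both
\[
|S_w|\le N^\eps(\sigma(w)\wedge z)\qquad\text{and}\qquad|S_w|\le N^\eps(\sigma'(w)\wedge z).
\]
Each $u_i$ has $\deg(u_i)\le z$ or $\deg'(u_i)\le z$. For the vertices $w$ whose parent is $u_i$, use the first bound in the first case and the second bound otherwise. Applying (R3) in each tree, and (R2) at $u_\ell$, we get
\[
|S|\le\ell+1+2N^\eps ALz\Big(L+1+\frac\ell{H(z)}\Big).
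\]
Now $zH(D)/H(z)=D^{1-(2-\alpha)\eta+o(1)}=D^{1-2\delta+o(1)}$. Both $z$ and $H(D)$ are also at most $D^{1-2\delta+o(1)}$, and $L=D^{o(1)}$. Hence $|S|\le D^{1-3\delta/2+o(1)}\le D^{1-\delta}$.
\end{proof}

\begin{proposition}\label{prop:level}
Fix $\gamma\in(0,1)$. There is a constant $K=K(\beta,\gamma)\ge1$ such that, typically, every pair $(v,v')$ with $D:=\sigma^*(v,v')\ge N^\gamma$ satisfies
\[
Y(v,v')\le KL\,D\,R(D^\beta).
\]
\end{proposition}

\begin{proof}
We assume (R1)--(R4), the conclusion of Lemma~\ref{lem:nojunction} with $\gamma\beta$ in place of $\gamma$, and that of Proposition~\ref{prop:crude} with $\eps=\frac\gamma2\min\{\nu,\delta/2\}$. We first establish two more typical properties.

For an integer $d\in[N^{\gamma\beta},N]$, consider Lemma~\ref{lem:junction} with both degree bounds equal to $d$, with the thresholds for $d$-junctions, and with $h=\lfloor ALH(d)\rfloor+1$. Then
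\begin{equation}\label{eq:rho}
\rho=O\big(Ld^{4\eta}/H(d)\big)\le d^{-\zeta}.
\end{equation}

\textbf{Few junctions.} Let $k:=\lceil9/(\gamma\zeta)\rceil$. Use~\eqref{eq:rho}, Lemma~\ref{lem:fringe}, (R1), and a union bound over integers $D\in[N^\gamma,N]$. Typically, for all these $D$, every common subtree at a pair with $\sigma^*\le D$ has fewer than $k$ $D$-junctions.

\textbf{Few rich pairs.} Call a pair of trees \emph{$d$-rich} if it satisfies the event of Lemma~\ref{lem:junction}, with the above parameters, for at least one junction. By~\eqref{eq:rho}, this has probability at most $p:=d^{-2-\zeta}$.

Consider two roots that have at most $D$ children each. There are at most $D^{2m}/m!$ ways to form $m$ disjoint pairs consisting of one child of each root. The probability that, for some such choice, all $m$ pairs of subtrees are $d$-rich is at most $(eD^2p/m)^m$. For $m=\lceil e^2D^2p+10L\rceil$, this is at most $N^{-10}$. By Lemma~\ref{lem:fringe} and a union bound over $d$ and $D$, the following is typical: for all integers $d,D\in[N^{\gamma\beta},N]$, two vertices of degree at most $D$ have at most
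\begin{equation}\label{eq:rich}
e^2D^2d^{-2-\zeta}+10L
\end{equation}
disjoint $d$-rich pairs of children.

\textbf{Cutting at the junctions.} Now let $S$ be a common subtree at $(v,v')$, where $D=\sigma^*(v,v')\ge N^\gamma$. Delete its $D$-junctions, of which there are fewer than $k$. Each remaining component is a common subtree without $D$-junctions, and so has at most $D^{1-\delta}$ vertices by Lemma~\ref{lem:nojunction}. Apart from the component that contains the root, if there is one, each component is rooted at a child of a deleted vertex.

Fix a deleted vertex $u$, and let $w$ range over its children in $S$ that are not deleted. By (R2) in both trees,
\begin{equation}\label{eq:children}
\sum_w\sigma^*(w)\le2ALD.
\end{equation}
We bound the total size of the components rooted at these children in three cases.

\emph{Case 1: $\sigma^*(w)\le D^\beta$.} Here $|S_w|\le R(D^\beta)\sigma^*(w)$. By~\eqref{eq:children}, the total is at most $2ALD\,R(D^\beta)$.

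\emph{Case 2: $\sigma^*(w)>D^{1-\delta/2}$.} By~\eqref{eq:children}, there are at most $2ALD^{\delta/2}$ such children. Each component has at most $D^{1-\delta}$ vertices, so the total is at most $D$.

\emph{Case 3: $D^\beta<\sigma^*(w)\le D^{1-\delta/2}$.} Let $d$ be the power of $2$ with $d/2<\sigma^*(w)\le d$. Suppose first that the pair of subtrees below the images of $w$ is not $d$-rich. Then, by (R1), $S_w$ has no $d$-junction. Lemma~\ref{lem:nojunction} gives
\[
|S_w|\le d^{1-\delta}\le2D^{-\beta\delta}\sigma^*(w).
\]
By~\eqref{eq:children}, these children contribute at most $4ALD^{1-\beta\delta}\le D$ in total.

If the pair is $d$-rich, we use $|S_w|\le N^\eps d$. By~\eqref{eq:rich}, the rich children with a given value of $d$ contribute at most
\[
N^\eps\big(e^2D^2d^{-1-\zeta}+10Ld\big)\le N^\eps\big(e^2D^{1-\nu}+20LD^{1-\delta/2}\big).
\]
Here we used $d>D^\beta$ and $\beta(1+\zeta)=1+\nu$; this is the step that requires $\beta>1/\alpha$. There are $O(L)$ values of $d$. By the choice of $\eps$, the total over all of them is at most $D$.

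Adding the three cases over the deleted vertices, we obtain
\[
|S|\le k+D+k\big(2AL\,R(D^\beta)+3\big)D.
\]
Since $R(D^\beta)\ge1$, the proposition follows.
\end{proof}

\subsection{Small scales}\label{sec:small}

For real $M\ge1$, let $Q(M)$ be the smallest number $q\ge1$ such that
\[
\p\big(|T|\le M,\ |T'|\le M,\ R(M)>q\big)\le M^{-5}.
\]
This is deterministic, and $Q(M)\le M$. The next lemma shows that a bound at the smaller size $M=N^{2\gamma}$ extends to all small pairs inside trees of size $N$. The cost is a power of $L$ that does not depend on $\gamma$.

\begin{lemma}\label{lem:small}
Fix $\gamma\in(0,1/4)$, and let $m:=\lceil2/\gamma\rceil$. Typically, $R(N^\gamma)\le2mL^3\,Q(N^{2\gamma})$.
\end{lemma}

\begin{proof}
Let $M:=N^{2\gamma}$. Call a pair of trees $(t,t')$ \emph{bad} if $|t|,|t'|\le M$ and $Y(t,t')>Q(M)\sigma^*(t,t')$. By the definition of $Q$, the pair $(T,T')$ is bad with probability at most $M^{-5}$.

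Call $(t,t')$ \emph{very bad} if $|t|,|t'|\le M$ and it contains $m$ bad pairs of subtrees, rooted at vertices that are pairwise incomparable in each of the two trees. By Lemma~\ref{lem:fringe}, $(T,T')$ is very bad with probability at most $M^{-3m}\le N^{-12}$. A second application of that lemma shows that, typically, no pair $(T_v,T'_{v'})$ is very bad. Assume this, together with (R1) and (R4).

Let $S$ be a common subtree at a pair $(v,v')$ with $\sigma^*(v,v')\le N^\gamma$. By (R1), both $T_v$ and $T'_{v'}$ have at most $N^{\alpha\gamma+o(1)}\le M$ vertices. Call $u\in S$ bad if the pair of subtrees below its images is bad. The bad vertices that have no bad strict descendant in $S$ are pairwise incomparable, and so are their images in either tree. Hence there are fewer than $m$ of them.

It follows that the root and all the bad vertices of $S$ are covered by at most $m$ downward paths from the root. Each component of the rest of $S$ is rooted at a vertex $w$ that is not bad and that hangs off one of these paths. Its size is at most $Q(M)(\sigma(w)+\sigma'(w))$. Applying (R4) to each path in each tree gives $|S|\le2mL^3Q(M)\sigma^*(v,v')$.
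\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $\beta\in(1/\alpha,1)$ and $\gamma\in(0,1/4)$, and let
\[
J:=\left\lceil\frac{\log(1/\gamma)}{\log(1/\beta)}\right\rceil.
\]
By Proposition~\ref{prop:level}, typically
\[
R(x)\le\max\{R(N^\gamma),\ KL\,R(x^\beta)\}\qquad\text{for all }1\le x\le N.
\]
Since $\beta^J\le\gamma$, iterating gives $R(N)\le(KL)^JR(N^\gamma)$. Combine this with Lemma~\ref{lem:small}. The exceptional event has probability $O(N^{-6})\le N^{-5}$, so for all large $N$,
\begin{equation}\label{eq:recursion}
Q(N)\le(\log N)^{J+4}\,Q(N^{2\gamma}).
\end{equation}
Put $s:=\log(1/(2\gamma))>0$ and $f(x):=\log Q(e^{e^x})$. Then~\eqref{eq:recursion} says that $f(x)\le(J+4)x+f(x-s)$ for large $x$. Also $f(x)\le e^x$ for all $x$. Summing the arithmetic progression gives
\[
f(x)\le\frac{J+4}{2s}x^2+O(x).
\]
As $\gamma\downarrow0$, the coefficient $(J+4)/(2s)$ tends to $1/(2\log(1/\beta))$. The function $Q$ does not depend on $\beta$ or $\gamma$, so we may then let $\beta\downarrow1/\alpha$. We conclude that
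\begin{equation}\label{eq:Q}
\limsup_{N\to\infty}\frac{\log Q(N)}{(\log\log N)^2}\le\frac1{2\log\alpha}.
\end{equation}

Finally, take $N=n$. By~\eqref{eq:size}, with probability $1-O(1/n)$ the trees $T_n$ and $T_n'$ satisfy $R(n)\le Q(n)$, property (R4), and the degree bounds of Claim~\ref{claim:star}. On this event, Lemma~\ref{lem:unrooted} with $\lambda=\lambda'=Q(n)$ gives
\[
X_n\le(\log n)^5(b_n+b_n')\,Q(n).
\]
Since $b_n\asymp b_n'$, the upper bound in probability follows from~\eqref{eq:Q}. As $X_n\le n$, the exceptional event contributes $O(1)$ to $\E[X_n]$, so the bound also holds in expectation.
\end{proof}

\end{document}
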